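\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{void}[theorem]{}

\def\Ind{{\rm Ind}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Br{{\rm Br}}
\def\Tr{{\rm Tr}}
\def\op{{\rm op}}
\def\O{\mathcal{O}}
\def\KK{\mathbb{K}}
\def\FF{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Y{\mathcal{Y}}
\def\ws{\widetilde{S}}
\def\wa{\widetilde{A}}
\def\0{\bar{0}}
\def\1{\bar{1}}

\title{A short proof of the refined Brou\'e conjecture for RoCK blocks of double covers of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
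\maketitle

\begin{abstract}
Kleshchev and Livesey established Brou\'e's abelian defect group conjecture for RoCK blocks of the double covers of symmetric and alternating groups. Du and Huang then showed that the equivalences exist over $\Z_p$, as predicted by Kessar and Linckelmann. We give a short proof of the theorem of Du and Huang. Instead of rebuilding the Kleshchev--Livesey bimodule over $\Z_p$, we show that every graded bimodule with the same vertex and source is defined over $\Z_p$. The reason is that $\FF_p$ is a splitting field for $C_{p-1}\wr S_d$. The remaining steps are carried out directly over $\Z_p$, using only ordinary wreath products.
\end{abstract}

\tableofcontents

\section{Introduction}

Kessar and Linckelmann \cite{KeLi} suggested that Brou\'e's abelian defect group conjecture needs no hypothesis on the coefficient ring:

\begin{conjecture}[The refined Brou\'e conjecture \cite{KeLi}]\label{conj}
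Let $(\KK,\O,k)$ be any $p$-modular system. Every block of a finite group over $\O$ whose defect groups are abelian is splendidly Rickard equivalent to its Brauer correspondent.
\end{conjecture}

Equivalences over small rings give character bijections that commute with Galois automorphisms, so this statement implies Navarro's refinement of the Alperin--McKay conjecture for the blocks concerned; see \cite[\S1]{KeLi}. The known cases include blocks with cyclic \cite{KeLi} or Klein four \cite{H23} defect groups, blocks of symmetric \cite{CR} and alternating \cite{H24} groups, and unipotent blocks of general linear groups \cite{HLZ}. This paper concerns the case settled by Du and Huang \cite{DH}.

Let $p$ be odd, let $\rho$ be a $\bar p$-core of size $r$, let $0<d<p$, and put $n=r+dp$. Let $G=\ws_n^{\eta}$, $\eta\in\{\pm\}$, be either double cover of $S_n$. On a subgroup of $G$, the subscript $\0$ denotes its intersection with the double cover $\wa_n$ of $A_n$. The pair $(\rho,d)$ labels a spin block idempotent $b$ of both $G$ and $G_{\0}$, with defect group $D=D_1\times\cdots\times D_d\cong C_p^d$. Let $c$ be its Brauer correspondent in $H=N_G(D)$, and let $f$ be the corresponding block of the preimage $N$ of $S_r\times(S_p\wr S_d)$. These idempotents have coefficients in $\Z_p$; see Section \ref{s:spin} for details.

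Put $\ell=(p-1)/2$ and consider the outer tensor product of Heller translates
$$U=\Omega^\ell_{D_1}(\Z_p)\otimes\cdots\otimes\Omega^\ell_{D_d}(\Z_p),$$
a module for $D\cong\Delta D=\{(u,u)\mid u\in D\}$. It is trivial if $\ell$ is even, and it is the tensor product of the augmentation ideals of the $\Z_pD_i$ if $\ell$ is odd. The group algebras of $G$ and $N$ are graded by the parity of permutations. A \emph{bisupermodule} is a $\Z/2\Z$-graded bimodule $X=X_{\0}\oplus X_{\1}$, and a \emph{Morita superequivalence} is a $\Z/2\Z$-graded Morita equivalence. Call $\O$ \emph{large enough} if it contains a primitive $|G|$-th root of unity and square roots of $-1$ and $2$. When $\rho$ is $d$-Rouquier \cite[Definition 5.1]{KL25}, the block $b$ is called a \emph{RoCK block}. For these blocks Kleshchev and Livesey proved the following:

\begin{theorem}[{\cite[Theorem 8.13, Corollary 8.14 and Lemma 9.2]{KL25}}]\label{thm:KL}
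Let $\rho$ be $d$-Rouquier and $\O$ large enough. There is a bisupermodule $X$ inducing a Morita superequivalence between $\O Gb$ and $\O Nf$, such that $X_{\0}$ induces a Morita equivalence between $\O G_{\0}b$ and $\O N_{\0}f$. As an $\O[G\times N]$-module, $X$ is indecomposable with vertex $\Delta D$ and source $\O\otimes U$.
\end{theorem}

They deduced Brou\'e's conjecture for RoCK blocks over such rings. Our aim is a new proof of the refined statement:

\begin{theorem}[Du and Huang {\cite[Theorem 1.10]{DH}}]\label{thm:main}
Let $0<d<p$, let $\rho$ be a $d$-Rouquier $\bar p$-core, and let $R$ be $\Z_p$ or $\FF_p$. There are splendid Rickard equivalences between $RGb$ and $RHc$, and between $RG_{\0}b$ and $RH_{\0}c$. Consequently the RoCK blocks of $\ws^\eta_n$ and $\wa_n$ satisfy Conjecture \ref{conj}.
\end{theorem}

The proof in \cite{DH} follows the constructions of \cite{KL22,KL25} over $\Z_p$ and $\FF_p$. It introduces forms of the twisted wreath superproducts depending on $\eta$ and $p$, and descends in turn Heller translates, wreath products of bisupermodules and super Green correspondents. It also extends results on source algebras and fusion to non-splitting fields. We never use the construction of $X$, because its vertex and source already force it to descend:

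\begin{theorem}\label{thm:descent}
Let $0<d<p$, and let $\rho$ and $\O$ be arbitrary. Let $X$ be any $(\O Gb,\O Nf)$-bisupermodule which, as an $\O[G\times N]$-module, is indecomposable with vertex $\Delta D$ and source $\O\otimes U$. Then $X\cong\O\otimes X'$ for a $(\Z_pGb,\Z_pNf)$-bisupermodule $X'$ with vertex $\Delta D$ and source $U$.
\end{theorem}

The idea is that the central involution acts as $-1$ on both sides of a bimodule, so the signs of the double cover cancel in the diagonal action. What remains is the ordinary wreath product $C_{p-1}\wr S_d$, whose simple modules are all defined over $\FF_p$. The same cancellation gives a short proof of the local step, which is due to \cite{KL22} over algebraically closed fields and to \cite{DH} over $\FF_p$:

\begin{theorem}\label{thm:local}
Let $0<d<p$ and let $\rho$ be arbitrary. There are splendid Rickard equivalences between $\Z_pNf$ and $\Z_pHc$, and between $\Z_pN_{\0}f$ and $\Z_pH_{\0}c$.
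\end{theorem}

Finally, $U$ has a resolution by permutation modules which extends to $N$. This lets us turn $X'$ into a splendid Rickard complex without source algebras or fusion systems.

The route from $G$ to $H$ through $N$ is that of Chuang and Kessar \cite{CK}, and is also the route of \cite{KL22,KL25,DH}. Apart from standard material and the description of spin blocks, we quote two results: Theorem \ref{thm:KL}, and Rouquier's theorem on blocks of defect one (Theorem \ref{thm:Rouquier}). Both are used only over large coefficient rings, and both also underlie \cite{DH}. No result of \cite{DH} is used.

Section \ref{s:prelim} fixes conventions. Section \ref{s:complexes} proves the versions we need of two constructions due to Rickard and Marcus. Section \ref{s:spin} describes the groups and blocks. Theorem \ref{thm:local} is proved in Section \ref{s:local}, and Theorems \ref{thm:descent} and \ref{thm:main} in Section \ref{s:descent}.

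\section{Preliminaries}\label{s:prelim}

In this section and the next, the finite groups are arbitrary.

\begin{void}\label{v:general}
\textbf{Generalities.} We write $(\KK,\O,k)$ for a $p$-modular system; $\O$ is a faithfully flat $\Z_p$-algebra. Modules are finitely generated and complexes are bounded. Unadorned $\otimes$ and $\End$ are taken over $\Z_p$, and $\End$ of a complex is the total Hom complex. Bimodules for groups $G$ and $H$ are identified with modules for $G\times H$ by $(g,h)m=gmh^{-1}$. Right multiplication by an element $c$ of the group algebra then becomes the action of $1\otimes c^\circ$, where $\circ$ is the linear extension of $h\mapsto h^{-1}$.

A complex with differential $\partial$ is \emph{split} if $\partial s\partial=\partial$ for some module endomorphism $s$ of degree one. Equivalently, it is the direct sum of its homology and a contractible complex. Summands of split complexes are split. Additive functors preserve split complexes and commute with their homology. Averaging $s$ shows that a complex of $\Z_pG$-modules is split, or contractible, whenever its restriction to a subgroup of index prime to $p$ is.
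\end{void}

\begin{void}\label{v:rickard}
\textbf{Splendid Rickard complexes.} As in \cite{Boltje,DH}, a bimodule is \emph{splendid} if it is a $p$-permutation module whose indecomposable summands have twisted diagonal vertices. Equivalently, it is a $p$-permutation module which is projective on each side. A complex is splendid if its terms are.

Let $A$ and $B$ be direct factors of group algebras, and let $C$ be a complex of $(A,B)$-bimodules which are projective on each side. The functor $C^*\otimes_A-$ is left and right adjoint to $C\otimes_B-$. One calls $C$ a \emph{Rickard complex} if there are homotopy equivalences $C\otimes_BC^*\simeq A$ and $C^*\otimes_AC\simeq B$ of complexes of bimodules. This holds if and only if the action maps
$$A\to\End_{B^{\op}}(C)\cong C\otimes_BC^*,\qquad B\to\End_A(C)\cong C^*\otimes_AC$$
are such homotopy equivalences. Splendid Rickard complexes are closed under composition, outer tensor products, extension of scalars and reduction modulo $p$.

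A complex $C$ over $\Z_p$ is a Rickard complex if $\O\otimes C$ is; see \cite[Lemma 4.4 and Proposition 4.5]{KeLi}. Indeed, projectivity of a module and contractibility of a cone mean that an endomorphism ring vanishes, in the stable and the homotopy category respectively, and these rings commute with flat extension of scalars. For $C$ concentrated in degree zero, this is the corresponding statement for Morita equivalences.
\end{void}

\begin{void}\label{v:brauer}
\textbf{The Brauer construction.} Let $Q$ be a $p$-subgroup of a group $\Gamma$, and let $T=N_\Gamma(Q)$. For a $\Z_p\Gamma$-module $M$, let $\Br_Q$ be the projection of $M^Q$ onto the $\FF_p[T/Q]$-module
$$M(Q)=M^Q\Big/\Big(pM^Q+\sum_{Q'<Q}\Tr_{Q'}^Q(M^{Q'})\Big).$$
We use the following facts, which do not depend on the residue field; see \cite{Broue} and \cite[\S\S11, 27, 28]{Th}.
\begin{enumerate}
\item[(i)] We have $\Br_Q\circ\Tr_Q^\Gamma=\Tr_1^{T/Q}\circ\Br_Q$ on $M^Q$, and $(eM)(Q)=\Br_Q(e)M(Q)$ for every central idempotent $e$ of $\Z_p\Gamma$.
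\item[(ii)] If $M$ has a $Q$-stable basis, then the fixed basis elements give a basis of $M(Q)$. For two such modules $M$ and $M'$ there are natural $T$-equivariant isomorphisms $(M\otimes M')(Q)\cong M(Q)\otimes M'(Q)$ and $\End(M)(Q)\cong\End(M(Q))$, compatible with algebra structures.
\end{enumerate}
\end{void}

\section{Two constructions of splendid Rickard complexes}\label{s:complexes}

The first construction is Rickard's method of endosplit resolutions \cite[\S7]{Rickard}. Over splitting fields, its general form for Morita equivalences is in \cite[\S9.11]{Lin} and \cite{H26}. It becomes elementary when the resolution extends to one of the two groups.

\begin{proposition}\label{prop:endosplit}
Let $A=\Z_pGb$ and $B=\Z_pNf$ for central idempotents $b$ and $f$. Let $\Y$ be a complex of $p$-permutation $\Z_pN$-modules whose homology is a $\Z_p$-free module $U$ in degree zero, and suppose that $\End(\Y)$ is split over $\Z_pN$. Let $G$ act trivially on $\Y$, and let $P$ be a splendid $(\Z_pG,\Z_pN)$-bimodule. If a direct summand $X$ of the $\Z_p[G\times N]$-module $P\otimes U$ induces a Morita equivalence between $A$ and $B$, then $A$ and $B$ are splendidly Rickard equivalent.
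\end{proposition}

\begin{proof}
The complex $P\otimes\Y$ is splendid. Let $G\times G\times N$ act on
$$\End(P\otimes\Y)\cong\End(P)\otimes\End(\Y),$$
the two copies of $G$ on the target and the source, and $N$ by conjugation. By hypothesis this complex is split, with homology $\End(P\otimes U)$ in degree zero. So taking fixed points under any subgroup commutes with homology.

Taking fixed points under $\Delta G\times N$, we see that every bimodule endomorphism of $P\otimes U$ is induced by a chain endomorphism of $P\otimes\Y$. By lifting idempotents, $P\otimes\Y$ has a direct summand $C$ with homology $X$. Replacing $C$ by $bCf$, we may assume that it is a complex of $(A,B)$-bimodules. Taking fixed points under $N$ and passing to a summand, we see that $\End_{B^{\op}}(C)$ is a split complex of $(A,A)$-bimodules with homology $\End_{B^{\op}}(X)\cong A$ in degree zero. Hence $C\otimes_BC^*\simeq A$.

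The other homotopy equivalence follows formally, as in \cite[\S2]{Rickard}. Put $E=C^*\otimes_AC$. Since $C$ is isomorphic to $X$ in the derived category, it induces a derived equivalence, so the adjunction maps $B\to E\to B$ are quasi-isomorphisms. Their composite is then an automorphism, and $E\cong B\oplus E'$ for some complex $E'$. Now
$$C\oplus(C\otimes_BE')\cong C\otimes_BC^*\otimes_AC\simeq C,$$
so $C\otimes_BE'\simeq0$ by the Krull--Schmidt theorem. Thus $E\otimes_BE'$ is contractible, and so is its summand $E'$.
\end{proof}

The second construction is due to Marcus \cite{Marcus}. We include the proof, since we need it for homotopy categories over $\Z_p$.

\begin{proposition}\label{prop:marcus}
Let $K$ be a normal subgroup of $N$ of index prime to $p$, and let $H\le N$ satisfy $N=KH$. Put
$$L=K\cap H,\qquad \Theta=\{(x,h)\in N\times H\mid xh^{-1}\in K\}.$$
Let $f\in\Z_pK$ be an $N$-stable idempotent and $c\in\Z_pL$ an $H$-stable idempotent. Suppose that a complex $Z$ of $\Z_p\Theta$-modules restricts on $K\times L$ to a splendid Rickard complex for $\Z_pKf$ and $\Z_pLc$. Then $Y=\Ind_\Theta^{N\times H}(Z)$ is a splendid Rickard complex for $\Z_pNf$ and $\Z_pHc$.
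\end{proposition}

\begin{proof}
Each of $N\times L$ and $K\times H$ meets $\Theta$ in $K\times L$, and has product $N\times H$ with $\Theta$. By the Mackey formula, the inclusion $Z\to Y$ induces isomorphisms
$$\Z_pN\otimes_{\Z_pK}Z\cong Y\cong Z\otimes_{\Z_pL}\Z_pH$$
over $N\times L$ and $K\times H$ respectively. Hence $Y=fYc$, and the terms of $Y$ are projective on each side. They are $p$-permutation modules, because those of $Z$ are so on a subgroup of index prime to $p$. The two isomorphisms also give
$$\End_{\Z_pN}(Y)\cong\Hom_{\Z_pK}(Z,Y)\cong\End_{\Z_pK}(Z)\otimes_{\Z_pL}\Z_pH$$
over $L\times H$, with right multiplication by $h\in H$ corresponding to ${\rm id}\otimes h$. So, over $L\times H$, the action map $\Z_pHc\to\End_{\Z_pN}(Y)$ is induced from the homotopy equivalence $\Z_pLc\to\End_{\Z_pK}(Z)$. Its cone is therefore contractible over $L\times H$, and hence over $H\times H$ by \ref{v:general}. The other action map is treated in the same way, using $\End_{(\Z_pH)^{\op}}(Y)\cong\Z_pN\otimes_{\Z_pK}\End_{(\Z_pL)^{\op}}(Z)$ over $N\times K$.
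\end{proof}

\section{On spin blocks and their local subgroups}\label{s:spin}

From now on $p$ is odd, $0<d<p$, $\rho$ is a $\bar p$-core of size $r$, and $G=\ws^\eta_n$ with $n=r+dp$.

\begin{void}\label{v:groups}
\textbf{The subgroups.} Let $\pi:G\to S_n$ be the covering map, with kernel $\langle z\rangle$, and let $|x|\in\Z/2\Z$ be the parity of $\pi(x)$. For either value of $\eta$,
\begin{equation}\label{eq:commute}
xy=z^{|x||y|}yx\quad\text{if $\pi(x)$ and $\pi(y)$ have disjoint supports.}
\end{equation}
Divide $\{1,\dots,n\}$ into consecutive intervals $V_0,V_1,\dots,V_d$ of sizes $r,p,\dots,p$. This defines the subgroup $S_r\times(S_p\wr S_d)$ of $S_n$, with preimage $N$. Let $C_p\le S_p$ be generated by a $p$-cycle, and let $F=C_p\rtimes C_{p-1}$ be its normaliser. Let $D$ be the unique Sylow $p$-subgroup of $\pi^{-1}(C_p^d)$, and put
$$S=\pi^{-1}(S_r),\qquad W=\pi^{-1}(F\wr S_d).$$
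Then $H=N_G(D)=SW\le N$ and $C_G(D)=S\times D$.

Let $K_i$ be the preimage of the alternating group on $V_i$, so that $K_0=S_{\0}$. For $i\geq1$, shifting the standard generators of $\ws_p^\eta$ gives an isomorphism $\iota_i:\wa_p\to K_i$. The $K_i$ commute with each other by \eqref{eq:commute}. Their product $K=K_0K_1\cdots K_d$ is normal in $N$, and its index is a power of $2$. Since $F$ contains odd permutations, $N=KH$ and $N_{\0}=KH_{\0}$.
\end{void}

\begin{void}\label{v:idempotents}
\textbf{The idempotents.} Let $\O$ be large enough. The irreducible spin characters of $G$ are labelled, up to multiplication by the sign character, by the strict partitions of $n$. Those whose label has $\bar p$-core $\rho$ form a union of blocks \cite{Hum}, with idempotent
$$e_{\rho,d}=\frac1{|G|}\sum_{\chi}\sum_{g\in G}\chi(1)\chi(g^{-1})g\in\O G.$$
This definition also makes sense for $d=0$; we read $e_{\varnothing,0}$ as $e_z=(1-z)/2$. The set of characters in the sum is stable under multiplication by the sign, so $e_{\rho,d}$ is supported on $\wa_n$. On $\wa_n$ the spin characters of $G$ take integer values, by Schur's formulas \cite{Schur}. So the coefficients lie in $\mathbb Q\cap\O\subseteq\Z_p$, as is also observed in \cite{DH}. Put
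$$b=e_{\rho,d}\in\Z_pG_{\0},\qquad c=e_{\rho,0}\in\Z_pK_0,\qquad f=c\,\iota_1(e_{\varnothing,1})\cdots\iota_d(e_{\varnothing,1})\in\Z_pK.$$
Both $c$ and $f$ are central in $\Z_pN$. We use the same letters for reductions modulo $p$.
\end{void}

The block theory we need is due to Humphreys, Cabanes and Kessar:

\begin{theorem}[\cite{Hum,Ca,Ke}; see {\cite[Theorems 4.3 and 4.5]{KL25}} and {\cite[Theorem 5.2.10]{KL22}}]\label{thm:blocks}
Let $\O$ be large enough.
\begin{enumerate}
\item[{\rm(i)}] The idempotent $c$ is the sum of a single $S$-orbit of blocks of defect zero of $\O K_0$.
\item[{\rm(ii)}] The algebras $\O Gb$ and $\O G_{\0}b$ are blocks with defect group $D$. Their Brauer correspondents are $\O Hc$ and $\O H_{\0}c$. In particular $\Br_D(b)=c$.
\end{enumerate}
\end{theorem}

Since $b$ and $c$ have coefficients in $\Z_p$, statement (ii) then holds for every $\O$.

\begin{lemma}\label{lem:U}
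The $\Z_pD$-module $\End(U)$ has a $D$-stable basis, and $\End(U)(D)=\FF_p$. Moreover $U$ extends to a $\Z_pN$-module, with $S$ acting trivially, which is the homology of a complex $\Y$ as in Proposition \ref{prop:endosplit}.
\end{lemma}

\begin{proof}
If $\ell$ is even, take $\Y=U=\Z_p$. Suppose that $\ell$ is odd. Let $\Y_1$ be the augmentation map $\Z_p^{\,p}\to\Z_p$ of the natural permutation module of $S_p$, placed in degrees $0$ and $-1$, and let $I$ be its kernel. The complex $\End(\Y_1)$ is split over $\Z_p$, with homology $\End(I)$ in degree zero. Over $C_p$ its two outer terms are free, so they split off, and its middle term is the sum of $\Z_p$ and a free module. Thus $\End(\Y_1)$ is split over $C_p$, and $\End(I)$ is the sum of $\Z_p$ and a free $\Z_pC_p$-module. As $U=I^{\otimes d}$, the first assertion follows.

Let $N$ act on $\Y=\Y_1^{\otimes d}$ through $N/S=S_p\wr S_d$, with the usual sign rule for permuting the factors of a tensor product of complexes. Over $C_p^d$, the terms of $\Y$ are permutation modules and $\End(\Y)\cong\End(\Y_1)^{\otimes d}$ is split. Since $d<p$, the subgroup $C_p^d$ has index prime to $p$ in $S_p\wr S_d$, so $\Y$ has the required properties by \ref{v:general}.
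\end{proof}

\section{The local equivalence, and proof of Theorem \ref{thm:local}}\label{s:local}

Let $B$ be a block whose Brauer tree has an exceptional vertex. For a simple $B$-module $E$, let $\delta(E)$ be the distance from that vertex to the nearer end of the edge $E$. We recall Rouquier's complex in the case of defect one.

\begin{theorem}[Rouquier \cite{Rou95,Rou98}; recalled in {\cite[\S7]{KeLi}}]\label{thm:Rouquier}
Let $G'$ be a finite group, and assume that $k$ is algebraically closed and that $\O$ contains a primitive $|G'|$-th root of unity. Let $B=\O G'b'$ be a block with a defect group $D'$ of order $p$ and with an exceptional vertex, and let $B'=\O N_{G'}(D')c'$ be its Brauer correspondent. Let $M$ be the non-projective part of the $(B,B')$-bimodule $b'\O G'c'$. Let $\bigoplus_jP_j\to M$ be a projective cover, where $P_j$ is indecomposable with head $E_j\otimes_kE_j'$ for a simple $B$-module $E_j$ and a simple right $B'$-module $E'_j$. Then, for some $\kappa\in\{0,1\}$ depending only on $B$, the restricted map
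$$\bigoplus_{\delta(E_j)\equiv\kappa\ ({\rm mod}\ 2)}P_j\longrightarrow M$$
is a Rickard complex, with $M$ in degree zero.
\end{theorem}

(If $D'$ is normal, then $M=B=B'$, every $\delta(E)$ is zero, and one takes $\kappa=1$.)

Let $L'$ be the preimage of $F\cap A_p$ in $\wa_p$. The group $F$ acts on $\wa_p$ by conjugation, and we put $J=\wa_p\rtimes F$. The homomorphism
\begin{equation}\label{eq:J}
\wa_p\times L'\to J,\qquad(x,y)\mapsto(xy^{-1},\pi(y))
\end{equation}
has kernel $\langle(z,z)\rangle$, and its image $J_0$ has index $2$. Through it, $J$-modules become bimodules for $\wa_p$ and $L'$. The invariance of Rouquier's choice of edges was used for Galois automorphisms in \cite{KeLi}, and for conjugation in \cite{KL22,DH}. We treat the two together by forming the projective cover over $\Z_pJ$ from the start.

\begin{lemma}\label{lem:one}
There is a complex $Z_1$ of $\Z_pJ$-modules which becomes, through \eqref{eq:J}, a splendid Rickard complex for $\Z_p\wa_pe_{\varnothing,1}$ and $\Z_pL'e_z$.
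\end{lemma}

\begin{proof}
Choose $\O$ as in Theorem \ref{thm:Rouquier}, and put $B=\O\wa_pe_{\varnothing,1}$. Its Brauer correspondent is $\O L'e_z$, and its inertial index is $|F\cap A_p:C_p|=\ell$. So its exceptional multiplicity is $2$. An edge therefore meets the exceptional vertex exactly when its diagonal Cartan number is $3$, and two edges meet exactly when their Cartan number is nonzero. Thus the Cartan matrix determines $\delta$, and every ring automorphism of $k\otimes_\O B$ preserves $\delta$.

Let $J$ act on $\Z_p\wa_pe_{\varnothing,1}$, with $\wa_p$ acting by left multiplication and $F$ by conjugation. This extends the usual bimodule structure. Let $M$ be the non-projective part of this $\Z_pJ$-module, and let $\bigoplus_jP_j\to M$ be a projective cover with each $P_j$ indecomposable.

Since $\FF_p$ is perfect and $p\nmid|J:J_0|$, the radical of $kJ$ is generated by that of $\FF_pJ$, and also by that of $kJ_0$. Taking annihilators gives the same statement for socles. Hence passing from $\Z_pJ$-lattices to $\O J_0$-lattices preserves projective covers. It also preserves the absence of projective summands, which means that the socle of the group algebra annihilates the reduction of the lattice. So $\O\otimes M$ is the bimodule of Theorem \ref{thm:Rouquier}, and $\bigoplus_j\O\otimes P_j$ is its projective cover.

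The head of $P_j$ is a simple $\FF_pJ$-module. By Clifford's theorem, the simple $k\wa_p$-modules occurring in its extension to $k$ are conjugate under $F$ and field automorphisms. So $\delta$ takes a single value $\delta_j$ on them. Put
$$Z_1=\Big(\bigoplus_{\delta_j\equiv\kappa\ ({\rm mod}\ 2)}P_j\longrightarrow M\Big).$$
Then $\O\otimes Z_1$ is a Rickard complex by Theorem \ref{thm:Rouquier}, and so is $Z_1$ by \ref{v:rickard}. It is splendid, since one term is projective and the other is a summand of $\Z_p\wa_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Consider the surjective homomorphism
$$\mu:K_0\times\wa_p^{\,d}\to K,\qquad(x_0,x_1,\dots,x_d)\mapsto x_0\,\iota_1(x_1)\cdots\iota_d(x_d).$$
The group $\pi(H)=S_r\times(F\wr S_d)$ acts on $K$ by conjugation. It acts on the domain of $\mu$ by conjugating in each factor and permuting the last $d$ factors. For $h\in\pi(H)$, the homomorphisms $x\mapsto\mu({}^hx)$ and $x\mapsto{}^h\mu(x)$ agree modulo $\langle z\rangle$, and they agree on $\langle z\rangle^{d+1}$. So they differ by a homomorphism $A_r\times A_p^d\to\langle z\rangle$. This homomorphism is trivial, since alternating groups are generated by $3$-cycles. Thus $\mu$ is equivariant, and it extends to a surjection
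$$(K_0\rtimes S_r)\times(J\wr S_d)\longrightarrow K\rtimes\pi(H).$$
The kernel consists of the elements of $\langle z\rangle^{d+1}$ with an even number of entries equal to $z$.

The group on the left acts on the complex
$$Z=\Z_pK_0c\otimes Z_1^{\otimes d},$$
where $K_0\rtimes S_r$ acts on the first factor by left multiplication and conjugation, and $J\wr S_d$ acts on the tensor power in the usual way, as in \cite{Marcus}. Each of the $d+1$ copies of $z$ acts as $-1$, so the kernel acts trivially. Hence $Z$ is a complex for $K\rtimes\pi(H)$. Let $L$ and $\Theta$ be as in Proposition \ref{prop:marcus}, and let $\Theta$ act on $Z$ through the homomorphism $(x,h)\mapsto(xh^{-1},\pi(h))$.

The map $\mu$ induces isomorphisms of algebras
$$\Z_pK_0c\otimes(\Z_p\wa_pe_{\varnothing,1})^{\otimes d}\cong\Z_pKf,\qquad \Z_pK_0c\otimes(\Z_pL'e_z)^{\otimes d}\cong\Z_pLc.$$
By \eqref{eq:J}, they identify the restriction of $Z$ to $K\times L$ with the outer tensor product of the regular bimodule $\Z_pK_0c$ and $d$ copies of the complex of bimodules in Lemma \ref{lem:one}. This is a splendid Rickard complex. Now apply Proposition \ref{prop:marcus} to $(N,H)$ and, after restricting $Z$, to $(N_{\0},H_{\0})$.
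\end{proof}

\section{Descent of bisupermodules, and proofs of Theorems \ref{thm:descent} and \ref{thm:main}}\label{s:descent}

\begin{void}\label{v:T}
\textbf{The normaliser of the vertex.} The two homogeneous parts of a bisupermodule are modules for the subgroup
$$\Gamma=\{(x,y)\in G\times N\mid |x|=|y|\}$$
of index $2$. Put $Q=\Delta D$, $T=N_\Gamma(Q)$ and $\Sigma=\Gamma\cap(S\times S)$. An element $(x,y)$ of $\Gamma$ lies in $T$ exactly when $x,y\in H$ and $xy^{-1}\in C_G(D)$. By \ref{v:groups} this gives
\begin{equation}\label{eq:T}
T=(D\times D)\cdot\Sigma\cdot\Delta W.
\end{equation}
The idempotent $c\otimes c^\circ$ lies in $\FF_p\Sigma$ and is central in $\FF_pT$.
\end{void}

The next lemma is the reason for descent. Its first step is the even part of the familiar splitting of the tensor product of a central simple superalgebra with its opposite \cite{Wall}.

\begin{lemma}\label{lem:split}
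Every simple $\FF_pT(c\otimes c^\circ)$-module has endomorphism ring $\FF_p$.
\end{lemma}

\begin{proof}
We first show that $\Lambda=\FF_p\Sigma(c\otimes c^\circ)$ is a product of matrix algebras over $\FF_p$. If $r\le1$, then $\Lambda=\FF_p$. Let $r\ge2$, and write $\FF_pSc=A_{\0}\oplus A_{\1}$. Both parts have the same dimension $m$, and $\dim\Lambda=2m^2$. Make $A_\varepsilon$ a $\Lambda$-module by
$$(s,t)\cdot a=(-1)^{\varepsilon|s|}sat^{-1}.$$
Over any extension field, the submodules of $A_{\0}$ are its $S$-stable ideals. So $A_{\0}$ is absolutely simple by Theorem \ref{thm:blocks}(i). Right multiplication by an odd element of $S$ matches the submodules of $A_{\0}$ with those of $A_{\1}$, so $A_{\1}$ is absolutely simple too.

Suppose that there is an isomorphism $A_{\0}\to A_{\1}$, and let $\zeta$ be the image of the identity element $c$. Then $A_{\0}\zeta=A_{\1}$ contains a unit, so $\zeta$ is a unit. Also $(s,s)$ fixes $\zeta$ for every odd $s\in S$, which says that $\zeta$ anticommutes with $A_{\1}$. In particular $2\zeta^2=0$, a contradiction. So the two modules are not isomorphic, and $\Lambda\to\End(A_{\0})\times\End(A_{\1})$ is onto. By dimension it is an isomorphism.

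Now let $E$ be a simple $\FF_pT(c\otimes c^\circ)$-module. The normal $p$-subgroup $D\times D$ acts trivially on $E$. So does $(z,z)$, because $(z,1)$ and $(1,z)$ both act as $-1$. Hence $\Delta W$ acts through
$$W/D\langle z\rangle\cong C_{p-1}\wr S_d.$$
For $(s,t)\in\Sigma$ and $w\in W$, the commutator of $(s,t)$ and $(w,w)$ is $(z,z)^{|s||w|}$, by \eqref{eq:commute} and the equality $|s|=|t|$. So the actions of $\Sigma$ and $\Delta W$ commute. By \eqref{eq:T}, $E$ is a simple module for
$$\Lambda\otimes\FF_p[C_{p-1}\wr S_d].$$
The group $C_{p-1}\wr S_d$ has order prime to $p$. It is split by $\FF_p$, because $C_{p-1}$ and all symmetric groups are; see \cite[Chapter 4]{JK}. So the displayed algebra is a product of matrix algebras over $\FF_p$, and the lemma follows.
\end{proof}

We pass from simple $T$-modules to $\Gamma$-modules with vertex $Q$ by the Brauer construction. This method goes back to Brou\'e and Puig; see \cite{Broue} and \cite[\S19]{Th}.

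\begin{proof}[Proof of Theorem \ref{thm:descent}]
The source $\O\otimes U$ is a summand of the restriction of $X$ to $Q$, hence of the restriction of $X_\varepsilon$ for some $\varepsilon\in\Z/2\Z$. Since $X\cong\Ind_\Gamma^{G\times N}(X_\varepsilon)$, the $\O\Gamma$-module $X_\varepsilon$ is indecomposable. Its vertices have order at most $|Q|$ by the Mackey formula, and $\O\otimes U$ has vertex $Q$. So $X_\varepsilon$ has vertex $Q$ and source $\O\otimes U$.

Let $\Gamma$ act on $U$ through its projection to $N$, using Lemma \ref{lem:U}. Then $\Ind_Q^\Gamma(U)\cong\Z_p[\Gamma/Q]\otimes U$. The central idempotent $b\otimes c^\circ$ of $\Z_p\Gamma$ acts as the identity on $X_\varepsilon$. It is supported on $G_{\0}\times K_0$, which acts trivially on $U$. Therefore $X_\varepsilon$ is a summand of $\O\otimes P\otimes U$, where
$$P=(b\otimes c^\circ)\,\Z_p[\Gamma/Q].$$
By the Krull--Schmidt theorem, $X_\varepsilon$ is a summand of $\O\otimes V$ for some indecomposable summand $V$ of $P\otimes U$. We shall show that $\O\otimes V$ is indecomposable.

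Put $\mathcal E=\End(P\otimes U)$. By \ref{v:brauer}, Theorem \ref{thm:blocks}(ii) and Lemma \ref{lem:U},
$$P(Q)=(c\otimes c^\circ)\,\FF_p[T/Q],\qquad \mathcal E(Q)\cong\End(P(Q))\otimes\End(U)(Q)\cong\End(P(Q)).$$
As $P(Q)$ is a projective $\FF_p[T/Q]$-module, each of its $T$-endomorphisms lies in the image of $\Tr_1^{T/Q}$. By \ref{v:brauer}(i), the ring homomorphism
$$\Br_Q:\mathcal E^\Gamma\longrightarrow\End_{\FF_pT}(P(Q))$$
is therefore surjective.

Let $i\in\mathcal E^\Gamma$ be a primitive idempotent with image $V$. Since $V$ is relatively $Q$-projective, $i=\Tr_Q^\Gamma(ia)$ for some $a\in\mathcal E^Q$. If $\Br_Q(i)=0$, then $i$ lies in $p\mathcal E^\Gamma+\sum_{Q'<Q}\Tr_{Q'}^\Gamma(\mathcal E^{Q'})$. By Rosenberg's lemma, $V$ is then projective relative to a proper subgroup of $Q$. The same then holds for $X_\varepsilon$, a contradiction.

So the image $P'$ of $\Br_Q(i)$ is a nonzero summand of $P(Q)$, and the local ring $\End_{\Z_p\Gamma}(V)=i\mathcal E^\Gamma i$ maps onto $\End_{\FF_pT}(P')$. Hence $P'$ is an indecomposable projective $\FF_p[T/Q]$-module, and the two rings have the same residue division ring. This is the endomorphism ring of the simple head of $P'$, which is $\FF_p$ by Lemma \ref{lem:split}. It follows that
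$$\End_{\O\Gamma}(\O\otimes V)\cong\O\otimes\End_{\Z_p\Gamma}(V)$$
is local with residue field $k$. Thus $\O\otimes V$ is indecomposable, and $X_\varepsilon\cong\O\otimes V$.

Put $X'=\Ind_\Gamma^{G\times N}(V)$, graded by the two cosets of $\Gamma$, with $V$ in degree $\varepsilon$. Then $\O\otimes X'\cong X$ as bisupermodules. In particular $X'=bX'f$, and $X'$ is indecomposable and not projective relative to a proper subgroup of $Q$. Being a summand of $\Ind_Q^{G\times N}(U)$, it has vertex $Q$ and source $U$.
\end{proof}

In particular we recover the descent of the Kleshchev--Livesey equivalences, first proved in \cite{DH}:

\begin{corollary}\label{cor:morita}
Let $\rho$ be $d$-Rouquier. The bisupermodule $X$ of Theorem \ref{thm:KL} is isomorphic to $\O\otimes X'$, where $X'$ has vertex $\Delta D$ and source $U$ and induces a Morita superequivalence between $\Z_pGb$ and $\Z_pNf$. Moreover $X'_{\0}$ induces a Morita equivalence between $\Z_pG_{\0}b$ and $\Z_pN_{\0}f$.
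\end{corollary}

\begin{proof}
Take $X'$ from Theorem \ref{thm:descent}. By \ref{v:rickard}, both $X'$ and $X'_{\0}$ induce Morita equivalences. The first is graded, because the action maps preserve degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bimodule $P=\Z_p[(G\times N)/\Delta D]$ is splendid, and the bimodule $X'$ of Corollary \ref{cor:morita} is a summand of $\Ind_{\Delta D}^{G\times N}(U)\cong P\otimes U$. By Lemma \ref{lem:U} and Proposition \ref{prop:endosplit}, $\Z_pGb$ and $\Z_pNf$ are splendidly Rickard equivalent. After restriction to $G_{\0}\times N_{\0}$, the hypotheses on $P$ and $\Y$ still hold, and $X'_{\0}$ is a summand of $P\otimes U$. So $\Z_pG_{\0}b$ and $\Z_pN_{\0}f$ are splendidly Rickard equivalent as well.

Composing with the equivalences of Theorem \ref{thm:local} proves the theorem over $\Z_p$. Reduction modulo $p$ proves it over $\FF_p$. Extension of scalars, together with Theorem \ref{thm:blocks}(ii), gives Conjecture \ref{conj} for these blocks over every $p$-modular system.
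\end{proof}

\end{document}
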